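\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetric local minimizers and multilayer solutions]{Symmetric local minimizers under optimal growth and multilayer solutions of H\'enon type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $C^1$ local minimizers are $H^1$ local minimizers in the space of functions invariant under any closed subgroup of $\mathcal O(N)$, provided that the nonlinear term has a superquadratic majorant whose integral is finite on that space. For the weight $|x|^\alpha$ we find the exact range of exponents, critical cases included. We then show that, for every $N\ge2$ and every $p>1$, the Dirichlet problem for $-\Delta w=\lambda|x|^\alpha(1+w)^p$ in the ball has at least $[c\alpha]$ non equivalent nonradial positive solutions, for all $\lambda$ up to any fixed fraction of the extremal parameter. The same bound holds for the H\'enon equation.
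\end{abstract}

\maketitle

\section{Introduction}

We consider two questions treated by Iturriaga, Moreira dos Santos and Ubilla \cite{IMU}. The first is when the theorem of Brezis and Nirenberg \cite{BN} on $H^1$ versus $C^1$ local minimizers holds in a space of symmetric functions, where supercritical growth is allowed. The second is how many positive solutions an equation of H\'enon type has in the unit ball $B\subset\R^N$.

Let $G$ be a closed subgroup of $\mathcal O(N)$ and let $\Omega$ be a smooth bounded $G$-invariant domain. We write $H_G$ for the space of $G$-invariant functions in $H^1_0(\Omega)$, with norm $\|u\|=\|\nabla u\|_2$, and $C^1_G=H_G\cap C^1(\overline\Omega)$. Given a Carath\'eodory function $f(x,u)$ that is $G$-invariant in $x$, set $F(x,u)=\int_0^uf(x,\tau)\,d\tau$ and
\[
\Phi_G(u)=\frac12\|u\|^2-\int_\Omega F(x,u)\,dx,\qquad u\in H_G.
\]
We assume that
\begin{equation}\label{growth}
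|f(x,u)|\le C+M(x,|u|)/|u|\qquad(u\ne0),
\end{equation}
where $M:\Omega\times[0,\infty)\to[0,\infty)$ is a Carath\'eodory function such that
\begin{enumerate}[(M1)]
\item $M$ is bounded on $\Omega\times[0,k]$ for every $k$;
\item $M(x,\tau)/\tau^r$ is nondecreasing in $\tau>0$, for some $r>2$;
\item $\int_\Omega M(x,|u|)\,dx<\infty$ for every $u\in H_G$.
\end{enumerate}
Neither compactness nor polynomial growth is required.

\begin{theorem}[\textbf{$H^1$ versus $C^1$ local minimizers: arbitrary groups}]\label{A}
Assume \eqref{growth} and {\rm(M1)--(M3)}. Let $u_0\in H_G$ satisfy $\Phi_G(u_0)\le\Phi_G(u_0+v)$ for all $v\in C^1_G$ with $\|v\|_{C^1}$ small. Then $u_0\in C^1_G$, and the same inequality holds for all $v\in H_G$ with $\|v\|$ small.
\end{theorem}

The theorem is false with $r=2$; see Remark \ref{counter}. For H\'enon weights it leads to a complete answer. For $N\ge3$ let $d$ be the least dimension of an orbit of $G$ in $S^{N-1}$, and set
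\[
2^*=\frac{2N}{N-2},\qquad 2^*_\alpha=\frac{2(N+\alpha)}{N-2},\qquad 2^*_G=\frac{2(N-d)}{N-d-2},
\]
with $2^*_G=\infty$ if $N-d\le2$.

\begin{theorem}[\textbf{the exact range of exponents}]\label{B}
Let $\Omega=B$, $N\ge3$, $\alpha\ge0$ and $p>1$. The conclusion of Theorem {\rm\ref{A}} holds for every $G$-invariant Carath\'eodory function with $|f(x,u)|\le C(1+|x|^\alpha|u|^p)$ if, and only if,
\begin{equation}\label{range}
p+1\le\min\{2^*_\alpha,\,2^*_G\}.
\end{equation}
\end{theorem}

The choice $G=\mathcal O(N)$ contains \cite[Theorem 1.1]{IMU}. For $G=\mathcal O(l)\times\mathcal O(N-l)$ with $2\le N-l\le l$, we have $2^*_G=2(l+1)/(l-1)$. In this case \cite[Theorem 1.2]{IMU} requires $p+1<2^*_G$ and $\alpha$ above an unspecified threshold. Theorem \ref{B} includes $p+1=2^*_G$ and shows that the optimal threshold is $\max\{0,(N-2)(p+1)/2-N\}$. For exponential growth without symmetry we refer to \cite{GPS}.

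We next turn to
\begin{equation}\label{P}
-\Delta w=\lambda|x|^\alpha(1+w)^p,\quad w>0\quad\text{in }B,\qquad w=0\quad\text{on }\partial B,
\end{equation}
and to the H\'enon equation
\begin{equation}\label{H}
-\Delta w=|x|^\alpha w^p,\quad w>0\quad\text{in }B,\qquad w=0\quad\text{on }\partial B.
\end{equation}
Let $\lambda_*=\lambda_*(N,\alpha,p)$ be the supremum of the $\lambda$ for which \eqref{P} has a classical solution. Two solutions are \emph{equivalent} if they differ by an orthogonal transformation. For $N\ge3$, \cite[Theorem 1.4]{IMU} gives $[N/2]+2$ non equivalent solutions of \eqref{P} when $p<2^*-1$, $\alpha$ is large and $\lambda$ is sufficiently small. We remove the restriction on $p$, allow $\lambda$ up to any fixed fraction of $\lambda_*$, and obtain a number of solutions that grows linearly in $\alpha$.

\begin{theorem}[\textbf{multiple solutions for every exponent}]\label{C}
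Let $N\ge2$, $p>1$ and $0<\theta<1$. There exists $c=c(N,p,\theta)>0$ such that, for all $\alpha>0$ and $0<\lambda\le\theta\lambda_*$, each of the problems \eqref{P} and \eqref{H} has at least $[c\alpha]$ pairwise non equivalent nonradial classical solutions. If $N\ge3$, they can be taken $\mathcal O(N-1)$-invariant.
\end{theorem}

One cannot take $\theta=1$: by the usual convexity argument, cf.\ \cite{CR}, problem \eqref{P} has at most one classical solution at $\lambda=\lambda_*$. Our constant $c$ is not explicit, and we do not know whether the linear rate is optimal among $\mathcal O(N-1)$-invariant solutions.

Most earlier work concerns \eqref{H}, for which symmetry breaking was proved in \cite{SSW} and, for some supercritical exponents, in \cite{BS}. Arbitrarily many solutions for large $\alpha$ were obtained by Kolonitskii and Nazarov \cite{KN} and by Shioji \cite{Sh}, under upper bounds on $p$ when $N\ge3$. For $N=2$ and large $p$, Amadori and Gladiali \cite{AG} found $\lceil\alpha/2\rceil$ nonradial solutions. At the single exponent $p=2^*-1$, with $N\ge4$, Wei and Yan \cite{WY} found infinitely many.

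Much less is known for arbitrarily large $p$ and $N\ge3$. Cowan and Moameni \cite{CM} and Du \cite{Du} obtain a nonradial solution in even dimensions. Gladiali and Grossi \cite{GG} obtain one in every dimension when $\alpha>2$ and $p$ is close to $2^*_\alpha-1$. These three papers reach exponents near $2^*_\alpha-1$, which Theorem \ref{C} does not. To our knowledge, however, it was not known in any dimension $N\ge3$ that the number of solutions tends to infinity with $\alpha$ for every fixed $p$.

For $N\ge3$ our solutions have $m$ layers along parallels of $\partial B$, for each $m\le c\alpha$. The layers attract each other, while each one tends to shrink towards a pole, and we balance these two effects. A similar balance underlies the clustered spikes of Kang and Wei \cite{KW}, which Byeon and Tanaka \cite{BT} obtained variationally without nondegeneracy. We use degree theory, together with a truncation in the spirit of del Pino and Felmer \cite{dPF}. The limit problem is of the type introduced by Byeon and Wang \cite{BW}, and we need neither uniqueness nor nondegeneracy of its solutions.

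Section \ref{s2} deals with regularity, and Section \ref{s3} contains the proofs of Theorems \ref{A} and \ref{B}. Sections \ref{s4} and \ref{s5}, which are independent of those two, prove Theorem \ref{C}. Section \ref{s6} gives a consequence in an exterior domain.

\section{Regularity results}\label{s2}

Assume \eqref{growth} and (M1)--(M3). Decreasing $r$ so that $H^1_0\subset L^r$ and adding a multiple of $\tau^r$ to $M$, we may suppose that $M(x,\tau)\ge\tau^r$ and that $|f(x,u)u|\le M(x,|u|)$ for $|u|\ge1$. Note that $|F(x,u)|\le C|u|+M(x,|u|)$, so $\Phi_G$ is finite on $H_G$.

\begin{lemma}\label{small}
There is $\rho>0$ such that $\int_\Omega M(x,|u|)\,dx\le(\|u\|/\rho)^r$ for all $u\in H_G$ with $\|u\|\le\rho$.
\end{lemma}
\begin{proof}
By (M2), $M(x,\kappa\tau)\le\kappa^rM(x,\tau)$ for $\kappa\le1$. So it suffices to find a ball around $0$ on which the integral is at most $1$. If there is none, take $u_i$ with $\|u_i\|\le4^{-i}$ and $\int M(x,|u_i|)>1$. Then $h=\sum2^i|u_i|\in H_G$ and $1<2^{-ir}\int M(x,h)$ for every $i$, against (M3).
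\end{proof}

The next lemma is a form of De Giorgi's iteration.

\begin{lemma}\label{DG}
For every $A\ge1$ there is $\eta>0$ with the following property. Let $v\in H_G$, $K>0$ and $Y(k)=\|(|v|-k)^+\|$. If $Y(K)\le\eta$ and
\begin{equation}\label{cacc}
Y(k)^2\le\int_{\{|v|>k\}}M(x,A|v|)\,dx\qquad\text{for all }k\in[K,2K],
\end{equation}
then $|v|\le2K$.
\end{lemma}
\begin{proof}
Set $k_i=(2-2^{-i})K$ and $Y_i=Y(k_i)$. On $\{|v|>k_{i+1}\}$ we have $|v|\le2^{i+2}(|v|-k_i)$. By Lemma \ref{small}, $Y_{i+1}\le(2^{i+2}AY_i/\rho)^{r/2}$ as long as the bracket is at most $1$. Let $b=2^{r/(r-2)}$ and choose $\eta$ with $4A\eta\le\rho$ and $(4A\eta/\rho)^{r/2}\le\eta/b$. By induction $Y_i\le\eta b^{-i}$, and so $Y(2K)=0$.
\end{proof}

\begin{theorem}\label{reg}
Let $u\in H_G$ satisfy $\int\nabla u\nabla v=\int f(x,u)v$ for all $v\in C^1_G$. Then $u\in W^{2,k}(\Omega)$ for every finite $k$, and $-\Delta u=f(x,u)$ a.e.
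\end{theorem}
\begin{proof}
We have $|f(x,u)v|\le C|v|+M(x,|u|)+M(x,|v|)$. By Lemma \ref{small}, the linear form $v\mapsto\int f(x,u)v$ is therefore continuous on $H_G$. Averaging over $G$ shows that $C^1_G$ is dense in $H_G$, so the identity holds for all $v\in H_G$.

The choice $v=(|u|-k)^+\operatorname{sgn}u$ gives \eqref{cacc} for $u$, with $A=1$ and any $K\ge1$. Since $Y(K)\to0$ as $K\to\infty$, $u$ is bounded. Then $f(x,u)$ is bounded and invariant, and the solution $y\in H^1_0(\Omega)$ of $-\Delta y=f(x,u)$ lies in $H_G\cap W^{2,k}(\Omega)$. As $u-y$ is orthogonal to $H_G$, we get $u=y$.
\end{proof}

\section{$H^1$ versus $C^1$ local minimizers}\label{s3}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
\emph{Step 1: regularity.} For $v\in C^1_G$ and $|\tau|\le1$ we have $|f(x,u_0+\tau v)v|\le C|v|+M(x,|u_0|+|v|)$. So we can differentiate $\Phi_G(u_0+\tau v)$ at $\tau=0$, and Theorem \ref{reg} applies to $u_0$. In particular $u_0\in C^1_G$ and
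\[
\Psi(v):=\Phi_G(u_0+v)-\Phi_G(u_0)=\frac12\|v\|^2-\int_\Omega\widetilde F(x,v)\,dx,
\]
where $\widetilde F(x,\cdot)$ is the primitive of $\widetilde f(x,\tau)=f(x,u_0+\tau)-f(x,u_0)$ vanishing at $0$.

\emph{Step 2: there is $K>0$ such that $\Psi(v)\ge0$ whenever $v\in H_G$ and $|v|\le2K$.} Otherwise, for every $i$, a minimizer $v_i$ of $\Psi$ on $\{v\in H_G:|v|\le1/i\}$ has $\Psi(v_i)<0$. It satisfies
\[
\int\nabla v_i\nabla(v-v_i)\ge\int\widetilde f(x,v_i)(v-v_i)
\]
for all $v$ in that set and, by averaging over $G$, for all $v\in H^1_0(\Omega)$ with $|v|\le1/i$. Moreover $|\widetilde f(x,v_i)|\le C$.

We argue as for the Lewy--Stampacchia inequality. Take $v=\min\{v_i+\tau\varphi,1/i\}$, with $0\le\varphi\in C^\infty_c(\Omega)$ and $\tau>0$. This gives
\[
\int_{\{\tau\varphi<1/i-v_i\}}\nabla v_i\nabla\varphi\ge-C\int\varphi .
\]
Since $\nabla v_i=0$ a.e.\ on $\{v_i=1/i\}$, letting $\tau\to0$ yields $-\Delta v_i\ge-C$. In the same way $-\Delta v_i\le C$. Hence $(v_i)$ is bounded in every $W^{2,k}(\Omega)$ and tends to $0$ in $C^1_G$, a contradiction.

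\emph{Step 3: conclusion.} Let $\tau_k$ denote the truncation of $\tau$ at the levels $\pm k$, and let $A_0=1+\|u_0\|_\infty/K$. By (M2) and $M\ge\tau^r$, there is $A\ge1$ such that, for $|\tau|>k\ge K$,
\[
2|\widetilde F(x,\tau)-\widetilde F(x,\tau_k)|\le4C|\tau|+4M(x,A_0|\tau|)\le M(x,A|\tau|).
\]
Let $\eta$ be given by Lemma \ref{DG}, and suppose that $\|v\|\le\eta$ and $\Psi(v)<0$. For $k\in[K,2K]$, Step 2 gives
\[
0>\Psi(v)-\Psi(v_k)\ge\frac12Y(k)^2-\frac12\int_{\{|v|>k\}}M(x,A|v|)\,dx .
\]
This is \eqref{cacc}. So $|v|\le2K$, and $\Psi(v)\ge0$ by Step 2, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Assume \eqref{range}. We must check (M3) for $M=C|x|^\alpha\tau^{p+1}$. Embeddings of this kind are known, cf.\ \cite{IN}; we recall the dyadic argument.

By Hebey and Vaugon \cite{HV}, on a compact $N$-manifold, the $H^1$ functions invariant under a compact group of isometries with orbits of dimension at least $d$ embed continuously in $L^k$ for every finite $k\le2^*_G$. Doubling the annulus $A=\{1/2<|x|<1\}$ to $S^1\times S^{N-1}$, we get $\|u\|_{L^{p+1}(A)}\le C\|u\|_{H^1(A)}$ for invariant $u$. By scaling, for $\rho\le1$,
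\[
\int_{\rho A}|x|^\alpha|u|^{p+1}\le C\rho^{N+\alpha-\frac{(N-2)(p+1)}2}\Big(\int_{\rho A}|\nabla u|^2+\frac{u^2}{|x|^2}\Big)^{\frac{p+1}2}.
\]
The exponent of $\rho$ is nonnegative. Summing over $\rho=2^{-i}$ and using Hardy's inequality, we obtain (M3).

Conversely, let $f=|x|^\alpha|u|^{p-1}u$, for which $0$ is a $C^1$ local minimizer. Fix a smooth cutoff $\varphi$, equal to $1$ near $0$. If $p+1>2^*_\alpha$, let $v_\rho=\varphi(|x|/\rho)$. If $p+1>2^*_G$, let $v_\rho=\varphi(\operatorname{dist}(x,Gx_0)/\rho)$, where $|x_0|=1/2$ and $\dim Gx_0=d$. As $\rho\to0$, the pair $(\|v_\rho\|^2,\int|x|^\alpha|v_\rho|^{p+1})$ is of order $(\rho^{N-2},\rho^{N+\alpha})$ in the first case and $(\rho^{N-d-2},\rho^{N-d})$ in the second. In both cases $\int|x|^\alpha|v_\rho|^{p+1}/\|v_\rho\|^{p+1}\to\infty$. So $\Phi_G$ takes negative values on every sphere of $H_G$ centered at $0$.
\end{proof}

\begin{remark}\label{counter}\rm
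Theorem \ref{A} fails with $r=2$, for every $G$. Let $\Omega=B$, $N\ge3$ and $0<\sigma<(N-2)/2$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Take $f=K|x|^{-2}u\,\chi(|x|^\sigma|u|)$ and $M(x,\tau)=\tau f(x,\tau)\le K\tau^{2+2/\sigma}$. Then (M1) holds, (M2) holds with $r=2$, and (M3) follows from Hardy's inequality. Since $f=0$ for $|u|\le1$, zero is a $C^1$ local minimizer. For large $K$ there is a radial $\varphi\in C_c^\infty(B)$ with $\Phi_G(\varphi)<0$. The functions $v_\rho=\rho^{-\sigma}\varphi(x/\rho)$ tend to $0$ in $H_G$, while $\Phi_G(v_\rho)=\rho^{N-2-2\sigma}\Phi_G(\varphi)<0$.
\end{remark}

\section{Minimal solutions and a limit problem}\label{s4}

From now on $N\ge2$, $p>1$ and $\theta\in(0,1)$ are fixed, and $\alpha\ge1$.

\subsection{Reduction by the minimal solution}
Set $\e=1/(\alpha+2)$ and $n=N-2$. We use coordinates $z=(s,t)$, where $|x|=e^{-\e t}$. If $N=2$, $\e s$ is the polar angle. If $N\ge3$, $\e s$ is the latitude, $x_N=|x|\sin(\e s)$, and all functions are $\mathcal O(N-1)$-invariant. Then $|x|^{\alpha+2}=e^{-t}$ and
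\[
\Delta_\e:=\e^2|x|^2\Delta=\partial_s^2+\partial_t^2-n\e\,\partial_t-n\e\tan(\e s)\,\partial_s .
\]
Equations and inequalities in $B$ are understood in the variable $x$, after division by $\e^2|x|^2$.

For $0<\lambda<\lambda_*$ let $w_\lambda$ be the minimal solution of \eqref{P}. It is obtained by monotone iteration, so it is radial and lies below every positive upper solution; see \cite[Section 4]{IMU}. Set $w_0=0$ and $V=(\lambda\e^2)^{1/(p-1)}(1+w_\lambda)$. We look for positive solutions of
\begin{equation}\label{E}
-\Delta_\e u=g(t,u):=e^{-t}\big[(V+u^+)^p-V^p\big]\ \text{ in }B,\qquad u=0\ \text{ on }\partial B .
\end{equation}
If $\lambda>0$, then $w_\lambda+(\lambda\e^2)^{-1/(p-1)}u$ solves \eqref{P}. If $\lambda=0$, then $\e^{-2/(p-1)}u$ solves \eqref{H}.

\begin{lemma}\label{phi}
There are $C_0\ge1$ and $\delta>0$, depending only on $N,p,\theta$, such that for every $\lambda\in[0,\theta\lambda_*]$ there is a radial function $\phi=\phi(t)\in C^2(\overline B)$ with
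\begin{gather*}
0\le V\le C_0,\qquad1\le\phi\le C_0,\qquad|V'|+|\phi'|+|\phi''|\le C_0e^{-t},\\
-\Delta_\e\phi\ge q\phi+e^{-t},\qquad\text{where }q:=pe^{-t}(V+\delta)^{p-1}.
\end{gather*}
\end{lemma}
\begin{proof}
By \cite[Lemmas 4.1 and 4.2]{IMU},
\[
\frac{(p-1)^{p-1}}{p^p}(\alpha+2)(\alpha+N)\le\lambda_*\le\frac1p\inf_{y\in H^1_0(B)\setminus\{0\}}\frac{\int|\nabla y|^2}{\int|x|^\alpha y^2}.
\]
Taking $y=1-|x|^{\alpha+2}$ we get $c\le\lambda_*\e^2\le C$.

Let $\kappa=\theta^{1/4}$ and $\bar\lambda=\kappa^2\lambda_*$. Following \cite{BCMR}, define $\Theta$ by $(1+\Theta(\tau))^{1-p}=1-\kappa+\kappa(1+\tau)^{1-p}$. This function is bounded and concave on $[0,\infty)$, with $\Theta(0)=0$ and $\Theta'=\kappa(1+\Theta)^p/(1+\tau)^p$. So $\Theta(w_{\kappa\lambda_*})$ is an upper solution for the parameter $\bar\lambda$, and $w_\lambda\le w_{\bar\lambda}\le C$.

For $y=w_\lambda$ and $y=w_{\bar\lambda}$ we thus have $|\Delta_\e y|\le Ce^{-t}$. The formula $y'(t)=-\int_t^\infty e^{n\e(t-\tau)}\Delta_\e y\,d\tau$ gives $|y'|+|y''|\le Ce^{-t}$. By convexity, $\zeta=w_{\bar\lambda}-w_\lambda$ satisfies
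\[
-\Delta_\e\zeta\ge e^{-t}\big(pV^{p-1}\zeta+(\bar\lambda-\lambda)\e^2\big),\qquad(\bar\lambda-\lambda)\e^2\ge c .
\]
So $\phi=1+K\zeta$ satisfies $-\Delta_\e\phi\ge e^{-t}(pV^{p-1}\phi+2)$ for a large constant $K$. It remains to take $\delta$ small.
\end{proof}

If Theorem \ref{C} fails, there are $\alpha_k$ and $\lambda_k\in[0,\theta\lambda_*]$ for which the number $\nu_k$ of non equivalent solutions of the required kind satisfies $\nu_k+1\le\alpha_k/k$. So it suffices to prove the following statement.

\begin{proposition}\label{seq}
Let $\alpha_k\to\infty$ and $0\le\lambda_k\le\theta\lambda_*(N,\alpha_k,p)$. There is $c_0>0$ such that, along a subsequence, \eqref{E} has at least $[c_0/\e_k]$ non equivalent nonradial positive solutions, which are $\mathcal O(N-1)$-invariant if $N\ge3$.
\end{proposition}

We pass to a subsequence along which $V$ and $\phi$ converge uniformly on $[0,\infty)$, and we let $\e$ range over it. The value $\e=0$ refers to the limit functions, regarded on the half-plane $\Pi=\{t>0\}$, with $\Delta_0=\partial_s^2+\partial_t^2$. They satisfy the inequalities of Lemma \ref{phi} a.e.

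Observe that, for $\e\ge0$, if $H>0$, $\Delta_\e H=0$ and $|H_t|\le H/(4C_0)$, then
\begin{equation}\label{barrier}
-\Delta_\e(\phi H)\ge q\phi H+\tfrac12e^{-t}H .
\end{equation}

\begin{lemma}\label{CP}
Let $\omega$ be an open subset of $B$ if $\e>0$, or of $\Pi$ if $\e=0$. Let $y\in C(\overline\omega)$ be bounded and in $W^{2,k}_{\rm loc}(\omega)$ for all finite $k$. If $y\le0$ on $\partial\omega$ and $-\Delta_\e y\le qy$ in $\{y>0\}$, then $y\le0$.
\end{lemma}
\begin{proof}
Let $W=\phi H$, with $H=1$ if $\e>0$, and $H=\operatorname{Re}\sqrt{t+4C_0+is}$ if $\e=0$. Then \eqref{barrier} holds, and in the second case $W\to\infty$ at infinity. If $y$ is positive somewhere, $y/W$ has a positive interior maximum. This is impossible, because $\operatorname{div}(W^2\nabla(y/W))=W\Delta y-y\Delta W>0$ a.e.\ in $\{y>0\}$.
\end{proof}

Write $g=g_0+g_1$, where $g_0(t,u)=g(t,\min\{u,\delta\})$. Both terms are nonnegative and nondecreasing in $u$. Moreover $g_1=0$ for $u\le\delta$, and $g_0(t,\cdot)$ has Lipschitz constant $q(t)$. For $0\le f\le Ke^{-t}$, the problem
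\[
-\Delta_\e u=g_0(t,u)+f,\qquad u=0\ \text{ on }\{t=0\},
\]
has the lower solution $0$ and the upper solution $K\phi$. By Lemma \ref{CP} it has exactly one bounded solution $S_\e f$, and $0\le S_\e f\le K\phi$. By elliptic estimates and uniqueness, weak-$*$ convergence of such data $f$ implies locally uniform convergence of $S_\e f$.

\subsection{The degree of the limit problem}
For $L\ge4$ let $Q=[-L,L]\times[0,L]$. For $v\in C(Q)$ set
\begin{equation}\label{tilt}
\gamma(v)=-\tanh\iint_Qs\,g_1(t,v)\,ds\,dt,\qquad f_v=\mathbf 1_Q\,e^{\gamma(v)s}g_1(t,v).
\end{equation}
The factor $e^{\gamma s}$ removes the translation invariance.

In this subsection $\e=0$. Let $\psi$ be the characteristic function of $[-1,1]\times[0,1]$. For $\sigma\ge0$ define the compact map $\mathcal T_\sigma v=S_0(f_v+\sigma\psi)|_Q$ on $C(Q)$. Its nonzero fixed points are the restrictions to $Q$ of the bounded positive solutions of
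\begin{equation}\label{lim}
-\Delta u=g_0(t,u)+\mathbf 1_Q\,e^{\gamma(u)s}g_1(t,u)+\sigma\psi\ \text{ in }\Pi,\qquad u=0\ \text{ on }\partial\Pi .
\end{equation}
In the next three lemmas $u$ is such a solution.

\begin{lemma}\label{planes}
We have $\gamma(u)=0$, $u$ is even in $s$, and $u_s<0$ for $s,t>0$.
\end{lemma}
\begin{proof}
We use moving planes \cite{GNN}. After a reflection we may assume that $\gamma=\gamma(u)\le0$. For $a\ge0$ let $y_a(s,t)=u(2a-s,t)-u(s,t)$ on $\Pi_a=\Pi\cap\{s>a\}$. The coefficients $\mathbf 1_Qe^{\gamma s}$ and $\psi$ do not decrease when a point of $\Pi_a$ is reflected in $\{s=a\}$.

We first show that $y_a\not\equiv0$ for $a>0$. Otherwise $f_u+\sigma\psi$ is symmetric about $\{s=a\}$. By the preceding remark each summand is symmetric, so $\sigma=0$. Then $f_u\not\equiv0$, and its symmetry forces $\gamma=0$. But then $\iint_Qs\,g_1(t,u)=a\iint f_u>0$, which means that $\gamma<0$.

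The set $\mathcal K=Q\cap\{u\ge\delta\}$ is compact in $\Pi$. If $y_a\ge0$ on $\mathcal K\cap\Pi_a$, then Lemma \ref{CP}, applied to $-y_a$, gives $y_a\ge0$ in $\Pi_a$. In particular this holds for $a\ge L$. If $a>0$ and $y_a\ge0$, then $y_a$ is superharmonic. So $y_a>0$, and $u_s(a,t)<0$ for $t>0$ by Hopf's lemma. Since $u\in C^1$, it follows that $y_{a'}\ge0$ on $\mathcal K\cap\Pi_{a'}$ for $a'$ near $a$.

Hence $\{a>0:y_a\ge0\}$ is open and closed in $(0,\infty)$, and so $y_a\ge0$ for all $a\ge0$. From $y_0\ge0$ and \eqref{tilt} we get $\gamma\ge0$. Thus $\gamma=0$, and the argument also applies to $u(-s,t)$.
\end{proof}

\begin{lemma}\label{apriori}
We have $\sigma+u+|\nabla u|\le C$, with $C$ independent of $L$, $\sigma$ and $u$.
\end{lemma}
\begin{proof}
In $(-1,1)\times(0,1)$ we have $-\Delta u\ge e^{-1}u^p+\sigma$. Testing with the first Dirichlet eigenfunction of this rectangle bounds $\sigma$.

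Let $P=\max_Qe^{-t}u^{p-1}$, which is attained at a point $z_0=(0,t_0)$. Then
\begin{equation}\label{lin}
-\Delta u=b(z)u+\sigma\psi,\qquad0\le b\le C(1+P).
\end{equation}
Suppose that $P\to\infty$ along a sequence of solutions. As in \cite{GS}, consider $u(z_0+z/\sqrt P)/u(z_0)$.

If $t_0\sqrt P\to\infty$, then by \eqref{lin} and Harnack's inequality a subsequence converges to a nonnegative superharmonic function $U$ on $\R^2$. It satisfies $U(0)=1$ and $-\Delta U=U^p$ in the lower half-plane. This is impossible, since $U$ must be constant. If $t_0\sqrt P$ stays bounded, the limit is a bounded positive solution of $-\Delta U=U^p$ in a half-plane, with zero boundary values. No such solution exists \cite{Da}. Thus $P\le C$, and $u(0,t)\le C$ for $t\le3$.

The Green function of $\Pi$ is
\[
\Gamma(z,z')=\frac1{4\pi}\log\Big(1+\frac{4tt'}{|z-z'|^2}\Big).
\]
For $t\ge3$, Harnack's inequality gives $u\ge c\,u(0,t)$ on the unit disc centered at $(0,t)$. Comparing the superharmonic function $u$ with $\Gamma(\cdot,(0,t))$ outside this disc, we get $u(0,1)\ge c\,u(0,t)/(t\log t)$. By Lemma \ref{planes}, $u\le C(1+t)^2$ in $\Pi$. So $0\le-\Delta u\le Ce^{-t/2}$. The maximum principle for bounded functions gives $u\le4C$, and the gradient bound follows.
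\end{proof}

\begin{lemma}\label{local}
If $\sigma=0$, then $\max_{\partial Q}u\to0$ as $L\to\infty$, uniformly in $u$.
\end{lemma}
\begin{proof}
In $(0,L)^2$ the function $-u_s$ is a positive solution of the linearized equation. Hence $\int g_u(t,u)\zeta^2\le\int|\nabla\zeta|^2$ for all $\zeta\in H^1_0((0,L)^2)$. As in \cite{Fa}, take $\zeta=u\eta_\rho$. Here $\eta_\rho(z)=\eta(z/\rho)$, $\rho\le L$, and $\eta\in C_c^\infty((0,1)\times(-1,1))$ equals $1$ on $[\frac13,\frac23]\times[0,\frac23]$. Using the equation we obtain
\[
\int_\Pi\beta(t,u)\eta_\rho^2\le\int_\Pi u^2|\nabla\eta_\rho|^2\le C,\qquad\beta(t,u):=u(ug_u-g).
\]
The function $\beta$ is positive and increasing in $u>0$. By Lemma \ref{planes}, $\int_0^{2\rho/3}\beta(t,u(\rho,t))\,dt\le C/\rho$. Since $|\nabla u|\le C$, it follows that $u(\sqrt L,t)\to0$ for each $t$, uniformly in $u$.

We have $u(z)=\int_\Pi\Gamma(z,z')(-\Delta u)(z')\,dz'$, with $0\le-\Delta u\le Ce^{-t}u$ and $\int_\R\Gamma\,ds'\le t'$. If $z\in\partial Q$, $|s'|\le\sqrt L$ and $t'\le L/2$, then $\Gamma\le Ct'/L$. Therefore, on $\partial Q$,
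\[
u\le\frac C{\sqrt L}+C\int_{L/2}^\infty t'e^{-t'}dt'+C\int_0^\infty t'e^{-t'}u(\sqrt L,t')\,dt'\longrightarrow0.\qedhere
\]
\end{proof}

Fix $K_0$ larger than the constant in Lemma \ref{apriori}. Then fix $L$ so large that $\max_{\partial Q}u<\delta/(2C_0)$ in Lemma \ref{local}. Set
\[
\mathcal U=\Big\{v\in C(Q):\ \|v\|_\infty<K_0,\ \ \max_Qv>\delta,\ \ \max_{\partial Q}|v|<\frac\delta{2C_0}\Big\}.
\]

\begin{proposition}\label{degree}
We have $\kappa_0:=\inf_{\partial\mathcal U}\|v-\mathcal T_0v\|_\infty>0$ and $\deg(I-\mathcal T_0,\mathcal U,0)=-1$.
\end{proposition}
\begin{proof}
By Lemma \ref{apriori}, the degree of $I-\mathcal T_\sigma$ on the ball of radius $K_0$ does not depend on $\sigma$, and it vanishes for large $\sigma$. Since $\mathcal T_0v=0$ when $\max v\le\delta$, the fixed point $0\notin\overline{\mathcal U}$ has index $1$. All the other fixed points of $\mathcal T_0$ lie in the open set $\mathcal U$. The claims follow from compactness and the additivity of the degree.
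\end{proof}

\section{Multiple positive solutions: proof of Theorem \ref{C}}\label{s5}

Let $R\ge10L$ and let $m\ge1$ be an integer with $mR\e\le1$. The constants $c,C$ in this section do not depend on $\e$, $m$ or $R$.

\subsection{A constrained problem}
If $N\ge3$, the positions of the layers range over the nonempty convex polytope
\[
\Xi=\{\xi\in\R^m:\ \xi_1\ge-1/\e,\quad\xi_{j+1}-\xi_j\ge R\ \ (1\le j<m),\quad\xi_m\le1/\e\}.
\]
If $N=2$, we take $\xi_j=2\pi j/(m\e)$. Let $Q_j=Q+(\xi_j,0)$. For $v=(v_1,\dots,v_m)\in\overline{\mathcal U}^{\,m}$ set
\[
u_{v,\xi}=S_\e\Big(\sum_jf_{v_j}(s-\xi_j,t)\Big),\qquad\mathcal A_j(v,\xi)=u_{v,\xi}(\cdot+\xi_j,\cdot)|_Q .
\]
Here \eqref{tilt} is formed with the function $g_1$ corresponding to $\e$. The boxes $Q_j$ are disjoint, so $0\le u_{v,\xi}\le C$.

\begin{lemma}\label{close}
There is $R_0$ such that $\|\mathcal A_j(v,\xi)-\mathcal T_0v_j\|_\infty<\kappa_0$ whenever $R\ge R_0$, for all $\e,m,v,\xi,j$ as above.
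\end{lemma}
\begin{proof}
Take a sequence of counterexamples with $R\to\infty$, and hence $\e\to0$. Along a subsequence, the functions $f_{v_j}$ formed with $\e$ and with $0$ have the same weak-$*$ limit $f$. The other boxes move to infinity. So $u_{v,\xi}(\cdot+\xi_j,\cdot)$ converges locally uniformly in $\overline\Pi$ to a bounded solution of $-\Delta u=g_0(t,u)+f$ vanishing on $\partial\Pi$, that is, to $S_0f$. But also $\mathcal T_0v_j\to S_0f|_Q$, a contradiction.
\end{proof}

We take $R_0\ge\max\{10L,4NC_0\}$ and $R\ge R_0$. Let $\mathcal G_i(t,u)=\int_0^ug_i(t,\tau)\,d\tau$ and
\[
\mathcal F_j(v)=\gamma(v_j)\iint_Qe^{-n\e t}e^{\gamma(v_j)s}\,\mathcal G_1(t,v_j)\,ds\,dt .
\]
If $v_j\in\mathcal U$, then $\mathcal F_j(v)=0$ implies $\gamma(v_j)=0$.

\begin{proposition}\label{fixed}
There are $v\in\mathcal U^m$ and $\xi$ with $\mathcal A_j(v,\xi)=v_j$ for all $j$, and with the following property. If $N=2$, then $v_1=\dots=v_m$. If $N\ge3$, then $\xi\in\Xi$ and
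\begin{equation}\label{KKT}
\mathcal F_j(v)=\mu_j-\mu_{j-1},\qquad j=1,\dots,m.
\end{equation}
Here $\mu_0,\dots,\mu_m\ge0$ correspond, in order, to the $m+1$ inequalities defining $\Xi$, and $\mu_j=0$ if the corresponding inequality is strict.
\end{proposition}
\begin{proof}
Let $N\ge3$. Let $\mathcal P$ be the nearest point projection onto $\Xi$, let $\mathcal B\supset\Xi$ be an open ball, and let $\xi^0\in\Xi$. On the closure of $\mathcal U^m\times\mathcal B$ consider the compact maps
\[
(v,\xi)\mapsto\big(\mathcal A(v,\mathcal P\xi),\,\mathcal P(\xi+\mathcal F(v))\big),\qquad(v,\xi)\mapsto(\mathcal T_0v_1,\dots,\mathcal T_0v_m,\xi^0).
\]
By Lemma \ref{close}, the linear homotopy between them has no fixed point on the boundary. By Proposition \ref{degree} and the product formula, the degree is $(-1)^m$. So the first map has a fixed point. The identity $\xi=\mathcal P(\xi+\mathcal F(v))$ says that $\xi\in\Xi$ and that $\mathcal F(v)$ lies in the outer normal cone of $\Xi$ at $\xi$. This is \eqref{KKT}.

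If $N=2$, apply the same argument to $v_1\mapsto\mathcal A_1((v_1,\dots,v_1),\xi)$ on $\mathcal U$. By uniqueness $u_{v,\xi}$ has period $2\pi/(m\e)$ in $s$, so all the $\mathcal A_j$ coincide.
\end{proof}

From now on $(v,\xi)$ is any pair as in Proposition \ref{fixed}, and $u=u_{v,\xi}$. Comparison with $\delta\phi/(2C_0)$, by means of Lemma \ref{CP}, gives
\begin{equation}\label{outside}
u\le\delta/2\quad\text{outside }\textstyle\bigcup_jQ_j,\qquad\text{while }\max_{Q_j}u>\delta\ \text{ for every }j.
\end{equation}
Hence $g_1(t,u)$ is supported in the interior of the boxes, and $u\in C^2(\overline B)$ is a positive solution of
\begin{equation}\label{Eh}
-\Delta_\e u=g_0(t,u)+h(s)g_1(t,u).
\end{equation}
Here $h$ is any smooth function equal to $e^{\gamma(v_j)(s-\xi_j)}$ for $|s-\xi_j|\le L$. It remains to prove that all the $\mathcal F_j(v)$ vanish.

Our tool is the Pohozaev type function
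\[
T(s)=\int_0^\infty e^{-n\e t}\Big[\frac{u_t^2-u_s^2}2-\mathcal G_0(t,u)-h(s)\mathcal G_1(t,u)\Big]dt .
\]
The first and second derivatives of $u$ in $(s,t)$ are $O(e^{-\e t})$, and $u_s(s,0)=0$. Differentiating, integrating the term $u_tu_{st}$ by parts and using \eqref{Eh}, we find
\begin{equation}\label{poh}
T'(s)=-D(s)-h'(s)\int_0^\infty e^{-n\e t}\mathcal G_1(t,u)\,dt,
\end{equation}
where
\[
D(s):=n\e\tan(\e s)\int_0^\infty e^{-n\e t}u_s^2\,dt .
\]
The last term of \eqref{poh} vanishes outside the intervals $|s-\xi_j|\le L$. Its integral over the $j$-th interval is $-\mathcal F_j(v)$.

If $N=2$, then $D=0$, and integration over a period gives $\mathcal F_j(v)=0$. In the next two subsections $N\ge3$.

\subsection{The interaction between the layers}
Set
\[
\Lambda(s)=\sum_j(1+|s-\xi_j|)^{-3/2}.
\]
Then $\Lambda\le C$ and $\int_\R\Lambda^2\le Cm$.

\begin{lemma}\label{grad}
We have
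\begin{equation}\label{gradest}
|u_s|+|u_t|\le C\sum_j(1+|s-\xi_j|+t)^{-2},
\end{equation}
and consequently $|T(s)|+\int_0^\infty u_s^2\,dt\le C\Lambda(s)^2$.
\end{lemma}
\begin{proof}
Let $r=1+4NC_0\e\le2$ and $\varrho(x)=r-|x|$. Let $\Sigma_j$ be the parallel of latitude $\e\xi_j$ on the sphere of radius $r$. It is an $(N-2)$-sphere of radius at least $\cos1$. Therefore, for $x\in B$,
\[
H(x):=\e\sum_j\int_{\Sigma_j}\frac{r^2-|x|^2}{|x-y|^N}\,d\mathcal H^{N-2}(y)\ \asymp\ \e\varrho(x)\sum_j\operatorname{dist}(x,\Sigma_j)^{-2},
\]
where $\asymp$ denotes two-sided bounds. Moreover
\[
\operatorname{dist}(x,\Sigma_j)\asymp\e\big(1+|s-\xi_j|+\min\{t,1/\e\}\big).
\]
The function $H$ is positive and harmonic for $|x|<r$. Hence $|\nabla H|\le NH/\varrho$, and \eqref{barrier} holds. Since $H\ge c$ on the boxes, Lemma \ref{CP} gives $u\le CH$. It follows that
\[
|\Delta u|\le C\e^{-2}|x|^\alpha H\le CH/\varrho^2 .
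\]
In the ball of center $x$ and radius $\varrho(x)/2$, both $H$ and $\varrho$ are comparable to their values at $x$. The gradient estimate in the intersection of this ball with $B$, where $u=0$ on $\partial B$, gives $|\nabla_xu|\le CH/\varrho$. Since $(u_s^2+u_t^2)^{1/2}=\e e^{-\e t}|\nabla_xu|$ and $e^{\e t/2}\min\{t,1/\e\}\ge t$, we obtain \eqref{gradest}.

The last claim follows from Minkowski's inequality, together with the bounds $\mathcal G_0+h\mathcal G_1\le Ce^{-t}u^2$ and $u\le Ct\Lambda(s)$.
\end{proof}

By \eqref{outside} and \eqref{gradest}, each $Q_j$ contains a disc of fixed radius on which $u\ge3\delta/4$. Integrating along the horizontal lines through this disc, we get
\begin{equation}\label{lower}
\iint_{Q_j}e^{-n\e t}u_s^2\,ds\,dt\ge c .
\end{equation}

\begin{lemma}\label{attract}
There are $R\ge R_0$ and $\kappa_1,\e_1>0$ such that, if $\e\le\e_1$ and $\xi_{j+1}-\xi_j=R$, then $T(\xi_j+R/2)\ge\kappa_1$.
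\end{lemma}
\begin{proof}
Suppose not. For each fixed $R\ge R_0$ there are then counterexamples with $\e\to0$ and $\limsup T(\xi_j+R/2)\le0$. Translate $\xi_j+R/2$ to $0$ and pass to the limit in $C^1_{\rm loc}(\overline\Pi)$. We obtain $u_R\ge0$, vanishing on $\partial\Pi$, with $0\le-\Delta u_R\le Ce^{-t}$. It satisfies \eqref{gradest} with the $\xi_j$ replaced by the points of $RZ_R$. Here $Z_R\subset\R$ contains $\pm\frac12$, and its points are at mutual distance at least $1$. By dominated convergence, and since $u_R(0,t)\le Ct/R^2$,
\begin{equation}\label{neg}
\frac12\int_0^\infty\big((\partial_tu_R)^2-(\partial_su_R)^2\big)(0,t)\,dt\le\int_0^\infty\mathcal G_0(t,u_R(0,t))\,dt\le CR^{-4}.
\end{equation}
Moreover $u_R\ge3\delta/4$ on two discs of fixed radius contained in $Q\pm(R/2,0)$. If $z_\pm$ are their centers, then $u_R\ge c\,\Gamma(\cdot,z_\pm)$ outside these discs.

Now let $U_R(z)=Ru_R(Rz)$, and write $z=s+it$. Then
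\[
|\nabla U_R|\le C\sum_{\zeta\in Z_R}|z-\zeta|^{-2},\qquad|\Delta U_R|\le CR^3e^{-Rt}.
\]
In particular $|\nabla U_R(0,t)|\le C/(1+t)$. Along a sequence $R\to\infty$, the sets $Z_R$ converge locally to a discrete set $Z$, and $U_R\to U$ in $C^1_{\rm loc}(\Pi)$. The limit is harmonic, vanishes continuously on $\R\setminus Z$, and satisfies
\[
U\ge c\,t/|z\mp\tfrac12|^2,\qquad U(0,t)\le C\log(1+t).
\]
By the Herglotz representation of positive harmonic functions,
\[
U=\sum_{\zeta\in Z}\frac{a_\zeta\,t}{|z-\zeta|^2},\qquad U_t+iU_s=\sum_{\zeta\in Z}\frac{a_\zeta}{(z-\zeta)^2},\qquad a_\zeta\ge0,\quad a_{\pm1/2}>0 .
\]
By residues, $\int_\R(it-\zeta)^{-2}(it-\zeta')^{-2}dt$ equals $4\pi|\zeta-\zeta'|^{-3}$ if $\zeta\zeta'<0$, and $0$ if $\zeta\zeta'>0$. Termwise integration is allowed because $\int_0^\infty(U(0,t)/t)^2dt<\infty$. Hence
\[
\frac12\int_0^\infty(U_t^2-U_s^2)(0,t)\,dt=\frac14\int_\R\Big(\sum_\zeta\frac{a_\zeta}{(it-\zeta)^2}\Big)^2dt=2\pi\sum_{\zeta<0<\zeta'}\frac{a_\zeta a_{\zeta'}}{(\zeta'-\zeta)^3}>0 .
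\]
But multiplying \eqref{neg} by $R^3$ and letting $R\to\infty$ shows that the left side is nonpositive.
\end{proof}

We fix this value of $R$.

\subsection{The multipliers vanish}

\begin{proposition}\label{vanish}
There is $c_0>0$ such that, if $m\e\le c_0$, then $\mu_0=\dots=\mu_m=0$.
\end{proposition}
\begin{proof}
We take $c_0<\min\{1/R,\e_1\}$ and decrease it below. Removing the intervals $[\xi_j-L,\xi_j+L]$ from $[-\frac3{2\e},\frac3{2\e}]$ leaves consecutive intervals $I_0,\dots,I_m$. By \eqref{poh} and \eqref{KKT},
\begin{equation}\label{balance}
T(s)+\mu_i=T(s')+\mu_j+\int_s^{s'}D\qquad(s\in I_i,\ s'\in I_j).
\end{equation}
By Lemma \ref{grad}, the integral is at most $Cm\e$ in absolute value.

\emph{Step 1: $\mu_1=\dots=\mu_{m-1}=0$.} The points $\xi_j$ cut $[-1/\e,1/\e]$ into $m+1$ intervals. One of them has length at least $1/(m\e)>R$. Its multiplier vanishes, and at its midpoint $|T|\le C\Lambda^2\le Cm\e$. By \eqref{balance}, $T+\mu_i\le Cm\e$ on every $I_i$. If $Cc_0<\kappa_1$, Lemma \ref{attract} shows that $\xi_{i+1}-\xi_i>R$ for $1\le i<m$.

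\emph{Step 2: $\mu_0=\mu_m=0$.} By symmetry it suffices to exclude $\xi_m=1/\e$. Assume this equality, and let $\mathcal N(s)=\#\{j:\xi_j\ge s\}$. Let $s\in[\frac1{2\e},\frac1\e]$ be at distance greater than $L$ from all the $\xi_j$. Then $s\in I_i$ for some $i<m$, and $\mu_i=0$; for $i=0$ this is because $\xi_1>0$. We use \eqref{balance} with $s'=\frac3{2\e}$, where $|T|\le Cm^2\e^3$. Since $n\ge1$, \eqref{lower} gives
\begin{equation}\label{Tlow}
T(s)\ge c\,\e\,\mathcal N(s)-Cm^2\e^3 .
\end{equation}
We now find a point where this fails. For $i\ge0$ with $2^i\le m$ set
\[
\ell_i=\frac1{20\e}\Big(2^{-i/3}+(2^i/m)^{2/3}\Big),\qquad s_0=\frac1\e,\qquad s_{i+1}=s_i-\ell_i .
\]
Then $\sum\ell_i<\frac1{2\e}$. Since $\mathcal N(s_0)=1$ and $\mathcal N\le m$, there is such an $i$ for which, with $\nu=2^i$,
\[
\mathcal N(s_i)\ge\nu,\qquad\mathcal N(s_{i+1})<2\nu .
\]
Write $\ell=\ell_i$ and $\rho=\ell/(24\nu)$. Note that $\rho\ge1/(480m\e)>L$ if $c_0$ is small.

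Let $J$ be the set of points in the middle third of $[s_{i+1},s_i]$ whose distance from every $\xi_j$ is at least $\rho$. Fewer than $2\nu$ of the $\xi_j$ lie in $[s_{i+1},\infty)$. The others are at distance at least $\ell/3$ from that middle third. So $|J|\ge\ell/3-4\nu\rho=\ell/6$, and
\[
\frac1{|J|}\int_J\Lambda\le\frac{C\nu}{\ell\sqrt\rho}+\frac{Cm}{\ell^{3/2}}\le C\,\frac{\nu^{3/2}+m}{\ell^{3/2}} .
\]
By the choice of $\ell$, we have $\ell^{-3}\le C\e^3\min\{\nu,\,m^2/\nu^2\}$. Hence, by Lemma \ref{grad}, some $s\in J$ satisfies
\[
T(s)\le C(\nu^3+m^2)\ell^{-3}\le Cm^2\e^3\nu .
\]
Since $\mathcal N(s)\ge\nu$, \eqref{Tlow} gives $c\le C(m\e)^2$. This is false for small $c_0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\textbf{Proof of Proposition \ref{seq} and Theorem \ref{C}}]
If $N\ge3$, let $c_0$ be as in Proposition \ref{vanish}. If $N=2$, take $R=R_0$ and $c_0=1/R_0$. For every integer $1\le m\le c_0/\e$ we have shown that all the $\mathcal F_j(v)$ vanish. So $\gamma(v_j)=0$, and by \eqref{Eh} the function $u$ is a positive classical solution of \eqref{E}.

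Consider the set $\{x/|x|:u(x)>\delta\}\subset S^{N-1}$. By \eqref{outside} it is neither empty nor the whole sphere, so $u$ is not radial. Since $R\ge10L$, its geodesic $2L\e$-neighborhood has exactly $m$ connected components. This number is invariant under $\mathcal O(N)$, so different values of $m$ give non equivalent solutions. As $w_\lambda$ is radial, the corresponding solutions of \eqref{P}, or of \eqref{H} when $\lambda=0$, have the same properties.
\end{proof}

\section{A consequence in an exterior domain}\label{s6}

Let $N\ge3$, $p>1$ and $a\ge0$, and consider
\[
-\Delta U=|x|^{-\beta}U^p,\quad U>0\ \text{ in }\R^N\setminus\overline B,\qquad U=a\ \text{ on }\partial B,\qquad U\to0\ \text{ at infinity}.
\]
Suppose that $\alpha:=\beta+p(N-2)-N-2>0$. As in \cite[Section 6]{IMU}, the Kelvin transform of $a(1+w)$ solves this problem whenever $a>0$ and $w$ solves \eqref{P} with $\lambda=a^{p-1}$. For $a=0$ one uses the Kelvin transform of a solution of \eqref{H}. By Theorem \ref{C}, for every $p>1$ the exterior problem has at least $[c\alpha]$ non equivalent nonradial solutions whenever $a^{p-1}\le\theta\lambda_*$.

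\end{document}
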